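# Transform Methods for the M/G/k Queue: The Two-Moment Upper Bound Conjecture Is False

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a first-come-first-served M/G/k queue whose job sizes have mean one and variance $C^2$. Gupta et al. (2010) conjectured that its mean waiting time is at most $1+C^2$ times that of the M/D/k queue with the same load. In this paper we disprove the conjecture for every $k\ge2$ and every $C^2>0$. It fails at all loads close to one, for all large $k$ in the Halfin–Whitt regime, and already with two servers at load $1/2$. We adapt the Moment Generating Function (MGF) method of Hurtado-Lange and Maguluri (2020) to the ordered vector of workloads, and obtain an exact transform equation with one extra term that accounts for overtaking. From this equation we compute in closed form the derivative of the mean waiting time with respect to the variance, at deterministic job sizes. In heavy traffic the derivative exceeds the conjectured maximum by a factor of at least $0.99\sqrt k$.

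**Keywords:** MGF method, Multiserver queue, Extremal queues, Two-moment bounds

## 1. Introduction

No formula is known for the mean waiting time in the M/G/k queue, so it is usually approximated from the first two moments of the job size. Gupta et al. (2010) proved that these moments can leave a wide range of possible values. The natural question is then how large the mean waiting time can be.

Normalize the mean job size to one. Let $w_S$ be the mean waiting time when sizes are distributed as $S$, and let $w_D$ be its value when all sizes equal one. There is a simple candidate for the worst distribution with variance $C^2$: a job has size $1+C^2$ with probability $1/(1+C^2)$, and size zero otherwise. Jobs of size zero delay nobody. Hence, this system is an M/D/k queue on a slower clock, and its mean waiting time is $(1+C^2)w_D$.

**Conjecture 1 (Gupta et al. 2010).** *For every number of servers, every load below one and every $C^2$,*
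$$\sup\{w_S:\ E[S]=1,\ \mathrm{Var}[S]=C^2\}=(1+C^2)\,w_D .$$

This is also the two-moment case of the upper bound in the Markov–Krein conjecture of Gupta and Osogami (2011). For one server it follows from the Pollaczek–Khinchine formula. For each fixed distribution, the bound $w_S\le(1+C^2)w_D$ is asymptotically valid in light traffic and asymptotically an equality in heavy traffic.

In this paper we show that Conjecture 1 is false for every $k\ge2$. Our tool is the MGF method of Hurtado-Lange and Maguluri (2020). They set to zero the drift of an exponential test function, isolate the unused service, and show that the remaining error is negligible in heavy traffic. We apply the same idea to a weighted sum of exponentials of the ordered workloads, at a fixed load. Our small parameter is the variability of the job size. The remaining term now comes from jobs that finish before an earlier job, and it is not negligible. Computing its leading order is the main step of the proof.

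The primary contribution is the expansion
$$w_S=w_D+\gamma\sigma^2+o(\sigma^2)$$
for nearly deterministic sizes with variance $\sigma^2$, where $\gamma$ is explicit for all $k$ and all loads (Theorem 1). Conjecture 1 would imply $\gamma\le w_D$. We show that this fails in a wide range of parameters, and that each failure gives a three-point counterexample for every $C^2>0$ (Theorem 2). Erlang distributions of large order are counterexamples too (Corollary 1). A secondary contribution is that deterministic sizes are a strict local minimizer of the mean waiting time, for every $k$ and every load (Corollary 2). We do not determine the true value of the supremum.

### 1.1. Notation

We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. The number of servers is $k\ge2$, the arrival rate is $\lambda\in(0,k)$ and the load is $\rho=\lambda/k$. The variable $z$ is complex with $|z|\le1$, and throughout the paper
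$$\theta=\lambda(1-z).$$
Thus $\mathrm{Re}\,\theta\ge0$ and $|\theta|\le2\lambda$. A bar denotes steady state. The subscripts $S$ and $D$ refer to sizes distributed as $S$ and to unit sizes, respectively.

## 2. Related Work

The workload vector was introduced by Kiefer and Wolfowitz (1955). The M/D/k queue was solved by Pollaczek (1930) and Crommelin (1932); see Janssen and van Leeuwaarden (2008) for a modern account. The roots and series in Section 3.2 belong to that classical theory. The heavy-traffic limit for multiserver queues is due to Köllerström (1974), and light-traffic results were obtained by Burman and Smith (1983) and Daley and Rolski (1992).

The closest work is that of Gupta et al. (2010) and Gupta and Osogami (2011). The first paper bounds the range of $w_S$ from the inside and conjectures both of its endpoints. The second extends the conjecture to any number of moments and verifies it in light traffic. Related extremal conjectures for GI/GI/k queues appear in Daley (1997). Adding jobs of size zero is a device from this literature, and we use it to pass from small variance to arbitrary variance. Li and Goldberg (2025) give upper bounds that are uniform in $k$, but they do not identify extremal distributions. To our knowledge, neither a counterexample to Conjecture 1 nor the coefficient $\gamma$ has appeared before.

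With general renewal arrivals, a multiserver queue need not become worse when sizes become more variable; see Whitt (1980) and the references there. Comparisons of this kind were also studied by Daley and Rolski (1984). Corollary 2 gives a positive local result for Poisson arrivals.

The MGF method extends the Drift method of Eryilmaz and Srikant (2012), and it is related to the BAR method of Braverman et al. (2017). Varma et al. (2026) review its later applications.

## 3. The MGF method for the M/G/k queue

In Section 3.1 we define the model and derive the transform equation. In Section 3.2 we solve it for unit sizes, and in Section 3.3 we treat general sizes.

### 3.1. Queueing model

Jobs arrive as a Poisson process of rate $\lambda$ and are served in order of arrival by $k$ servers of unit speed. Sizes are i.i.d. copies of $S\ge0$, independent of the arrivals, with $E[S]=1$ and $\sigma^2=\mathrm{Var}[S]<\infty$.

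Equivalently, each job joins a server with the least work. Let $v_1\le\dots\le v_k$ be the ordered workloads. Between arrivals, each positive workload decreases at unit rate. An arriving job waits $v_1$, after which the vector with $v_1$ replaced by $v_1+S$ is sorted again. This process has a unique stationary distribution, with finite means (Kiefer and Wolfowitz 1955, 1956). Since arrivals are Poisson, they see this distribution, so $w_S=E[\bar v_1]$.

Let $u$ be the number of idle servers, which is the rate of unused service. With $S$ independent of $\bar v$, define
$$\phi_S(z)=E\big[e^{-\theta\bar v_1}\big],\qquad B_S(z)=E\big[z^{k-\bar u}-z^k\big],$$
$$\Omega_S(z)=E\Big[\sum_{i:\ \bar v_i>\bar v_1+S}z^{k-i}\int_{\bar v_1+S}^{\bar v_i}e^{-\theta x}\,dx\Big].$$
These functions are continuous on $|z|\le1$. We call $\Omega_S$ the *overtaking term*, because its sum runs over the earlier jobs that finish after the new one.

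**Lemma 1.** *For all $|z|\le1$,*
$$\big(E[e^{-\theta S}]-z^k\big)\,\phi_S(z)=B_S(z)+\frac{\theta^2}{\lambda}\,\Omega_S(z).\tag{1}$$
*In particular, $B_S(1)=0$ and $B_S'(1)=\lambda-k$.*

*Proof of Lemma 1.* We set to zero the drift of the bounded test function
$$f(v)=\sum_{i=1}^kz^{k-i}e^{-\theta v_i}.$$
The idle servers are the first $u$ coordinates. Hence, between arrivals $f$ changes at rate
$$\theta f-\theta\sum_{i\le u}z^{k-i}=\theta f-\lambda\big(z^{k-u}-z^k\big).$$

At an arrival, let $y=v_1+S$. Before sorting we have
$$f(v_2,\dots,v_k,y)=zf(v)+e^{-\theta v_1}\big(e^{-\theta S}-z^k\big).$$
To sort, we move $y$ to the left past each $v_i>y$. Passing $v_i$ exchanges the entries in positions $i-1$ and $i$, which changes $f$ by
$$z^{k-i}(z-1)\big(e^{-\theta y}-e^{-\theta v_i}\big)=-\frac{\theta^2}{\lambda}\,z^{k-i}\int_y^{v_i}e^{-\theta x}\,dx .$$

Arrivals occur at rate $\lambda$, and $\theta+\lambda(z-1)=0$. Therefore, the terms proportional to $f$ cancel. Taking expectations in steady state and dividing by $\lambda$ gives (1). For the last statement, divide (1) by $z-1$ and let $z\uparrow1$. ∎

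### 3.2. MGF method in the M/D/k queue

With unit sizes $v_k-v_1\le1$, so $\Omega_D=0$. Then (1) becomes
$$H(z)\,\phi_D(z)=B_D(z),\qquad\text{where } H(z)=e^{-\theta}-z^k .\tag{2}$$
For $l\ge1$ define
$$a_l=e^{-\lambda l}\frac{(\lambda l)^{lk-1}}{(lk-1)!},\qquad p=\sum_{l\ge1}\frac{a_l}{l},\qquad A=\sum_{l\ge1}a_l .$$

**Lemma 2.** *The function $H$ has exactly $k$ zeros $z_0=1,z_1,\dots,z_{k-1}$ in $|z|\le1$. They are distinct and nonzero, they depend smoothly on $\lambda$, and $|z_j|<1$ for $j\ge1$. Moreover,*
$$\sum_{j=0}^{k-1}z_j=p,\qquad\sum_{j=0}^{k-1}\frac{z_j}{k-\lambda z_j}=A .$$

We prove Lemma 2 in Appendix A. The next proposition collects what we need about the M/D/k queue.

**Proposition 1.** *The polynomial $B_D$ has degree $k$ and simple zeros $z_0,\dots,z_{k-1}$, and*
$$B_D'(z_j)=-z_j^{k-1}(k-\lambda z_j)\,\phi_D(z_j).\tag{3}$$
*Further,*
$$\frac{P[\bar u_D\ge2]}{P[\bar u_D\ge1]}=1-p,\qquad \lambda w_D=\sum_{j=1}^{k-1}\frac1{1-z_j}+\frac{\lambda^2-k(k-1)}{2(k-\lambda)}.\tag{4}$$

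*Proof of Proposition 1.* The coefficient of $z^k$ in $B_D$ is $-P[\bar u_D\ge1]\ne0$, and $B_D$ vanishes at each $z_j$ by (2). Hence,
$$B_D(z)=-P[\bar u_D\ge1]\prod_{j}(z-z_j).$$
The coefficient of $z^{k-1}$ is $P[\bar u_D=1]$, so Lemma 2 gives the first identity in (4). Differentiating (2) at $z_j$ and using $e^{-\theta}=z_j^k$ there gives (3). The second identity in (4) is the logarithmic derivative of $\phi_D=B_D/H$ at $z=1$. ∎

### 3.3. General framework

For general sizes we compare (1) with (2) in two steps.

**Step 1. Write the mean waiting time in terms of the overtaking term.** Since $E[S]=1$, Taylor's formula gives $E[e^{-\theta S}]=e^{-\theta}+\theta^2\chi_S(z)$, where
$$\chi_S(z)=E\Big[(S-1)^2\int_0^1(1-r)\,e^{-\theta(1+r(S-1))}\,dr\Big].$$
Define the continuous function $T_S=\chi_S\phi_S-\Omega_S/\lambda$. Then (1) reads
$$H(z)\,\phi_S(z)+\theta^2\,T_S(z)=B_S(z).\tag{5}$$
The unused service enters (5) only through the polynomial $B_S$, and we can eliminate it.

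**Proposition 2.** *For every $S\ge0$ with mean one and finite variance,*
$$w_S-w_D=-\lambda\sum_{j=0}^{k-1}\frac{T_S(z_j)}{B_D'(z_j)}.\tag{6}$$

*Proof of Proposition 2.* Let $R=(B_S-B_D)/B_D$. The numerator has degree at most $k$, and by Lemma 1 it vanishes to second order at $1$. Hence, $R$ is bounded at infinity and $R(1)=0$. Its only possible poles are simple ones at $z_1,\dots,z_{k-1}$, and by (5) their residues are
$$r_j=\frac{\lambda^2(1-z_j)^2\,T_S(z_j)}{B_D'(z_j)}.$$
Therefore,
$$R(z)=\sum_{j\ge1}r_j\Big(\frac1{z-z_j}-\frac1{1-z_j}\Big),\qquad R'(1)=-\lambda^2\sum_{j\ge1}\frac{T_S(z_j)}{B_D'(z_j)}.$$

On the other hand, (2) and (5) give $R=(\phi_S-\phi_D)/\phi_D+\theta^2T_S/B_D$ for real $z<1$ close to $1$. Dividing by $z-1$ and letting $z\uparrow1$ we obtain
$$R'(1)=\lambda(w_S-w_D)+\lambda^2\,\frac{T_S(1)}{B_D'(1)}.$$
Equating the two expressions proves (6). ∎

**Step 2. Estimate the overtaking term and take the limit.** Equation (6) is exact, but $T_S$ depends on the unknown stationary distribution. In the next section we evaluate it to leading order.

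## 4. Nearly deterministic job sizes

### 4.1. Model

Fix $k\ge2$ and a compact set $\mathcal K\subset(0,k)$ of arrival rates. We consider all sizes $S$ such that
$$E[S]=1\quad\text{and}\quad|S-1|\le\eta\ \text{ with probability }1,\tag{7}$$
and we let $\eta\downarrow0$. We say that a quantity is $o(\sigma^2)$ if its modulus is at most $\delta(\eta)\sigma^2$, where $\delta(\eta)\to0$ and the function $\delta$ depends only on $k$ and $\mathcal K$. Thus, these estimates are uniform in $S$, in $z$ and in $\lambda\in\mathcal K$.

### 4.2. MGF method applied to nearly deterministic job sizes

We first state the main theorem and derive its consequences. The proof is in Section 4.3.

**Theorem 1.** *Under (7),*
$$w_S=w_D+\gamma\sigma^2+o(\sigma^2),\qquad\text{where}\quad\gamma=\frac\lambda2\,pA=\frac\lambda2\Big(\sum_{l\ge1}\frac{a_l}{l}\Big)\Big(\sum_{l\ge1}a_l\Big).$$

To test Conjecture 1 we compare $\gamma$ with $w_D$. The next lemma is proved in Appendix C.

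**Lemma 3.**

*(a) If $k=2$ and $\lambda=1$, then $w_D<0.178$ and $\gamma>0.210$.*

*(b) For every $k\ge2$, $\ \lim_{\rho\uparrow1}\gamma/w_D\ge0.99\sqrt k$.*

*(c) For every $k\ge2$ and $\rho\in(0,1)$, $\ \gamma/w_D\ge0.19\sqrt k\,(\rho e^{1-\rho})^k$.*

**Theorem 2.** *Suppose $\gamma>w_D$. Then, for every $C^2>0$ there is a job size $S^*$ that takes three values, has mean one and variance $C^2$, and satisfies*
$$w_{S^*}>(1+C^2)\,w_D .$$
*In particular, Conjecture 1 fails for every $C^2>0$ in each of the following cases:*

*(a) $k=2$ and $\rho=1/2$;*

*(b) $k\ge2$ and $\rho_k<\rho<1$, where $\rho_k<1$ depends only on $k$;*

*(c) $\sqrt k\,(\rho e^{1-\rho})^k\ge6$.*

*Proof of Theorem 2.* Let $S=1\pm\sigma$ with equal probabilities. By Theorem 1 we can choose $\sigma$ with $0<\sigma^2<C^2$ and $w_S>(1+\sigma^2)w_D$.

Let $c=(1+C^2)/(1+\sigma^2)>1$. Let $S^*$ equal $cS$ with probability $1/c$, and zero otherwise. Then $E[S^*]=1$ and $E[(S^*)^2]=1+C^2$. Jobs of size zero do not change the workloads. The other jobs arrive at rate $\lambda/c$ and have sizes distributed as $cS$. Rescaling time by $c$, the stationary workload vector is distributed as $c\,\bar v_S$. Therefore,
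$$w_{S^*}=c\,w_S>(1+C^2)w_D .$$
The three cases follow from Lemma 3. ∎

Observe that $\log(\rho e^{1-\rho})\ge-(1-\rho)^2/(2\rho)$. Hence, for each fixed $\beta<1$, condition (c) holds for all large $k$ whenever $k(1-\rho)^2\le\beta\log k$. This includes the Halfin–Whitt regime, where $k(1-\rho)^2$ is constant.

The failure is not caused by atoms, or by jobs of size zero.

**Corollary 1.** *Suppose $\gamma>w_D$, and let $S_r$ be Erlang with $r$ phases and mean one, so its variance is $1/r$. Then $w_{S_r}>(1+1/r)\,w_D$ for all large $r$.*

*Proof of Corollary 1.* Let $\epsilon=(\gamma-w_D)/3$, and let $\mathcal K$ be a compact neighborhood of $\lambda$. Choose $\eta\in(0,1)$ such that the error in Theorem 1 is at most $\epsilon\sigma^2$ for sizes within $2\eta$ of one.

Replace $S_r$ by zero if $S_r<1-\eta$, and by $\min\{S_r,1+\eta\}$ otherwise. This does not increase the mean waiting time, because workloads are monotone in the sizes. Now delete the jobs of size zero, and rescale time so that the remaining sizes have mean one.

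The tails of $S_r$ outside $[1-\eta,1+\eta]$ are exponentially small in $r$. Hence, the new arrival rate, the new variance and the scaling factor differ from $\lambda$, $1/r$ and $1$ by exponentially small amounts. For large $r$ the new sizes are within $2\eta$ of one. Since $w_D$ and $\gamma$ are smooth in $\lambda$, Theorem 1 gives $w_{S_r}\ge w_D+(\gamma-2\epsilon)/r$ for large $r$. ∎

**Corollary 2.**

*(a) For every $k$ and $\lambda$ there is $\eta>0$ such that $w_S>w_D$ for all non-constant $S$ that satisfy (7).*

*(b) There is no constant $c$ such that $w_S\le(1+c\,\sigma^2)\,w_D$ for all $k$, $\lambda$ and $S$.*

*Proof of Corollary 2.* Part (a) holds by Theorem 1, because $\gamma>0$. A constant as in (b) would give $\gamma\le c\,w_D$ for all $k$ and $\lambda$, which contradicts Lemma 3(b). ∎

**Remark 1.** As $\lambda\downarrow0$, the coefficient $\gamma$ is of order $\lambda^{2k-1}$ and $w_D$ is of order $\lambda^k$. Thus $\gamma<w_D$ in light traffic, in agreement with Gupta and Osogami (2011). Lemma 3(b) is also consistent with the classical heavy-traffic limit. That limit fixes $S$ and lets $\rho\uparrow1$, whereas we let the variance vanish first.

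### 4.3. Proof of Theorem 1

We follow the two steps of Section 3.3.

**Step 1. Write the mean waiting time in terms of the overtaking term.** This is Equation (6). By (7) and the definition of $\chi_S$,
$$\chi_S(z)=\frac{\sigma^2}{2}\,e^{-\theta}+o(\sigma^2).\tag{8}$$

**Step 2. Estimate the overtaking term and take the limit.** We use the following lemma, which is proved in Appendix B.

**Lemma 4.** *Under (7), $\phi_S\to\phi_D$ uniformly as $\eta\downarrow0$, and*
$$\Omega_S(z)=\frac{\lambda\sigma^2}{2}\cdot\frac{P[\bar u_D\ge2]}{P[\bar u_D\ge1]}\,e^{-\theta}\phi_D(z)+o(\sigma^2).$$

The idea is that a small perturbation can only reverse two completions that are almost simultaneous. Such a pair descends from two almost simultaneous arrivals that both found an idle server. This explains the factor $\lambda P[\bar u_D\ge2]$.

Using Lemma 4, (4) and (8) in the definition of $T_S$ we obtain
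$$T_S(z)=\frac{p\,\sigma^2}{2}\,e^{-\theta}\phi_D(z)+o(\sigma^2).$$
In other words, overtaking cancels a fraction $1-p$ of the effect of the variance.

At $z=z_j$ we have $e^{-\theta}=z_j^k$. Also, $|B_D'(z_j)|$ is bounded away from zero on $\mathcal K$, because the roots are distinct and continuous in $\lambda$. Then, (3) and (6) yield
$$w_S-w_D=\frac{\lambda p\,\sigma^2}{2}\sum_{j=0}^{k-1}\frac{z_j}{k-\lambda z_j}+o(\sigma^2).$$
By Lemma 2 the sum equals $A$. This proves Theorem 1. ∎

## 5. Future work

Theorem 2 shows that the supremum in Conjecture 1 exceeds $(1+C^2)w_D$, but it does not say by how much. It would be interesting to know whether the ratio stays bounded away from one in the Halfin–Whitt regime. This requires controlling $\Omega_S$ when one job overtakes many others.

Gupta et al. (2010) also conjectured the value of the infimum, which we do not settle. Their formula implies that $w_S\ge w_D$ for all $S$, and Corollary 2 proves this only near deterministic sizes. Since (6) holds for all $S$, a global bound on the overtaking term is a possible route.

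## 6. Conclusion

We applied the MGF method to the ordered workloads of the M/G/k queue. The drift equation has one term for unused service and one for overtaking. The first is eliminated with the classical M/D/k roots, and the second can be computed to leading order for nearly deterministic sizes. The resulting expansion shows that the two-moment upper bound conjecture is false for every number of servers greater than one.

## Appendix A. Proof of Lemma 2

Let $\omega=e^{2\pi\mathrm i/k}$. We have $H(z)=0$ if and only if $z=\omega^je^{\rho(z-1)}$ for some $j\in\{0,\dots,k-1\}$. For each $j$, the right-hand side is a contraction of the closed unit disk, so it has a unique fixed point $z_j$. These points are nonzero and distinct, and $z_0=1$. They are smooth in $\lambda$ by the implicit function theorem. Since $|z_j|=e^{\rho(\mathrm{Re}\,z_j-1)}$, we have $|z_j|=1$ only if $z_j=1$.

By Lagrange inversion, the equation $z=xe^{\rho z}$ has the solution
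$$z(x)=\sum_{m\ge1}\frac{(\rho m)^{m-1}}{m!}\,x^m,\qquad|x|<\frac1{e\rho},$$
and it satisfies $xz'(x)=z(x)/(1-\rho z(x))$.

Observe that $e^{-\rho}<1/(e\rho)$. The series has positive coefficients, and at $x=e^{-\rho}$ it equals the smaller real solution, which is $1$. Hence $|z(\omega^je^{-\rho})|\le1$, and so $z_j=z(\omega^je^{-\rho})$.

Summing over $j$ keeps only the terms with $m=lk$, each multiplied by $k$. This gives
$$\sum_jz_j=\sum_{l\ge1}\frac{a_l}{l},\qquad\sum_j\frac{z_j}{1-\rho z_j}=k\sum_{l\ge1}a_l .\qquad∎$$

## Appendix B. Proof of Lemma 4

In this appendix, $c$ denotes constants that depend only on $k$ and $\mathcal K$.

### B.1. Coupling

Index the jobs by $n\in\mathbb Z$. Job $n$ arrives at time $t_n$ and has size $S_n$. We take $t_0=0$, and the gaps $\tau_n=t_{n+1}-t_n$ are i.i.d. exponential with rate $\lambda$. The *$S$-system* uses the sizes $S_n$, and the *$D$-system* uses unit sizes with the same arrivals. Let $b_n$ and $d_n$ be the start and completion times in the $S$-system, and let $b_n^D$ and $d_n^D$ be those in the $D$-system. We use three elementary facts.

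**(F1)** Job $n$ starts at the later of $t_n$ and the $k$-th largest completion time of the earlier jobs.

**(F2)** The sorted vector $x$ of the $k$ largest completion times is updated by replacing $x_1$ with $\max\{x_1,t_n\}+S_n$ and sorting. Hence, workloads increase with the sizes and decrease with the gaps. Also, suppose two systems start empty, their arrival times differ by at most $g$, and their absolute size differences sum to $\Delta$. Then their start and completion times differ by at most $g+\Delta$.

**(F3)** In the $D$-system jobs finish in order, and $b_n^D=\max\{t_n,\ b_{n-k}^D+1\}$.

The *origin* $o(m)$ of job $m$ is the last job among $m,m-k,m-2k,\dots$ that does not wait in the $D$-system. If $o(m)=m-jk$, then (F3) gives $b_m^D=t_{o(m)}+j$ and $b_{m+1}^D\ge t_{o(m)+1}+j$. Therefore,
$$\tau_{o(m)}\le d_{m+1}^D-d_m^D.\tag{9}$$

Next we confine the analysis to finitely many jobs. Fix $s>1$ with $\lambda s<k$ for all $\lambda\in\mathcal K$, and assume $\eta\le s-1$. Let
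$$U_n=\max_{m\ge0}\big\{ms/k-(t_n-t_{n-m})\big\}.$$
If all sizes were $s$, job $n$ would wait $\max_{l\ge0}\{ls-(t_n-t_{n-lk})\}\le U_n$. Call $n$ *fresh* if $U_{n-1}=0$ and $\tau_{n-1}>s$. By (F2), a fresh job finds both systems empty.

We treat $g=\tau_0$ as a parameter. Let $n_-\le0<n_+$ be the nearest fresh indices when $g=0$, and define
$$\mathcal J=\{n_-,\dots,n_+-1\},\qquad J=|\mathcal J|,\qquad\Delta=\sum_{n\in\mathcal J}|S_n-1|.$$
The set $\mathcal J$ depends only on $\boldsymbol\tau=(\tau_n)_{n\ne0}$, and $n_-$ and $n_+$ remain fresh for every $g\ge0$. By (7) and the Cauchy–Schwarz inequality,
$$\Delta\le J\eta,\qquad E[\Delta^2\mid\boldsymbol\tau]\le J^2\sigma^2.\tag{10}$$

The variable $J$ has finite moments of all orders. Indeed, $U_{n+1}=(U_n+s/k-\tau_n)^+$ is a reflected random walk with negative drift and bounded upward steps. Its stationary law and its excursion lengths have exponential tails. Each excursion has a fixed positive probability of being a single step with $\tau_n>s$. Setting $g=0$ only replaces $U_1$ by $U_0+s/k$. These moments are bounded uniformly on $\mathcal K$, because stretching all the gaps preserves freshness.

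By (F2), the waiting times of job $0$ in the two systems differ by at most $J\eta$. Hence $|\phi_S-\phi_D|\le c\eta$, which is the first statement of the lemma.

### B.2. Charging each overtaking to an origin

Suppose $m<n$ and $d_m>d_n$. Then job $m$ is in service when job $n$ starts, so $d_m-t_n$ is one of the workloads $v_i$ seen by job $n$. In this case let
$$\xi(m,n)=z^{k-i}\int_{d_n}^{d_m}e^{-\theta(x-t_n)}\,dx,$$
and otherwise let $\xi(m,n)=0$. By definition, $\Omega_S(z)=E\big[\sum_{m<0}\xi(m,0)\big]$. This sum has at most $k-1$ nonzero terms, and they are bounded.

The sequence $(\tau_n,S_n)$ is invariant under shifts of the index. Thus, we may charge each term to the origin of $m$ instead of to $n$. We obtain
$$\Omega_S(z)=\lambda\,E\Big[\int_0^\infty e^{-\lambda g}X(g)\,dg\Big],\qquad X(g)=\sum_{m:\ o(m)=0}\ \sum_{n>m}\xi(m,n),\tag{11}$$
where $X(g)$ is evaluated with $\tau_0=g$.

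Only jobs in $\mathcal J$ contribute to $X(g)$. If $m<n$ and $d_m>d_n$, then (F2) and $d_m^D\le d_n^D$ imply
$$d_m-d_n\le2\Delta\qquad\text{and}\qquad d_n^D-d_m^D\le2\Delta .$$
If in addition $o(m)=0$, then (9) gives $g\le2\Delta$. Therefore,
$$|X(g)|\le2J^2\Delta\,\mathbf 1_{\{g\le2\Delta\}}.\tag{12}$$

### B.3. The dynamics of a close pair

Call the $D$-system with $g=0$ the *reference system*, and let $t_n^0$ be its arrival times. Let $\mathcal A$ be the event that job $0$ finds at least two idle servers in it. Define
$$\Lambda=\min\{j\ge1:\ t_{jk+1}^0>j\},\qquad y_j=j-t_{jk+1}^0\quad(0\le j<\Lambda).$$
On $\mathcal A$, the jobs with origin $1$ are the jobs $jk+1$ with $j<\Lambda$, and $y_j$ are their waiting times. For these $j$, job $jk$ has origin $0$, and both jobs finish at time $j+1$. All of them belong to $\mathcal J$.

Let $Y_j=S_{jk+1}-S_{jk}$, $g_0=g$ and $g_{j+1}=|g_j+Y_j|$. Define
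$$\widetilde X(g)=\mathbf 1_{\mathcal A}\sum_{j<\Lambda}(g_j+Y_j)^-\,e^{-\theta(1+y_j)}.$$
We have $(g_j+Y_j)^-\le|Y_j|$, and $\sum_{j<\Lambda}|Y_j|\le\Delta$ on $\mathcal A$. If $g>\Delta$, no term is positive. Hence,
$$|\widetilde X(g)|\le\Delta\,\mathbf 1_{\{g\le\Delta\}}.\tag{13}$$

Let $h$ be the smallest distance from $t_n^0-t_m^0$ to an integer, over $m<n$ in $\mathcal J$ with $(m,n)\ne(0,1)$. If there is no such pair, let $h=1/2$. Define the event $\mathcal G=\{h>10J\eta\}$, which depends only on $\boldsymbol\tau$.

**Claim 1.** *On $\mathcal G$ we have $|X(g)-\widetilde X(g)|\le cJ\eta\,\Delta$ for all $g\ge0$.*

*Proof of Claim 1.* Both terms vanish if $g>2\Delta$, so assume $g\le2\Delta$. By (F2), all arrival, start and completion times of jobs in $\mathcal J$, in both systems, are within $3\Delta\le3J\eta$ of their reference values.

Each reference completion time equals $t_o^0$ plus a positive integer, where $o$ is the origin of the job. This has two consequences.

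First, the reference arrival time of a job is at distance at least $h$ from the reference completion time of every earlier job in $\mathcal J$. By (F1), the same jobs wait in all three systems. In particular, origins are the same as in the reference system.

Second, two reference completion times are either at least $h$ apart, or they are equal and have origins $0$ and $1$. The latter happens exactly on $\mathcal A$, for the pairs $(jk,jk+1)$ with $j<\Lambda$. Hence, in the $S$-system the jobs of $\mathcal J$ finish in order, except possibly within these pairs. It follows that $X(g)=0$ outside $\mathcal A$, and on $\mathcal A$
$$X(g)=\sum_{j<\Lambda}\xi(jk,jk+1).$$

On $\mathcal A$, jobs $0$ and $1$ do not wait, so $b_1-b_0=g$. If $j+1<\Lambda$, then jobs $(j+1)k$ and $(j+1)k+1$ both wait. By (F1), they start at $\min\{d_{jk},d_{jk+1}\}$ and $\max\{d_{jk},d_{jk+1}\}$, respectively. By induction, for all $j<\Lambda$,
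$$b_{jk+1}-b_{jk}=g_j,\qquad d_{jk+1}-d_{jk}=g_j+Y_j .$$

Therefore, the integral in $\xi(jk,jk+1)$ is over an interval of length $(g_j+Y_j)^-$. Its weight $z^{k-i}$ equals one, because job $jk$ finishes after all earlier jobs and so $i=k$. On this interval, $x-t_{jk+1}$ is nonnegative and within $6J\eta$ of $1+y_j$. Since $|\theta|\le2\lambda$ and $\mathrm{Re}\,\theta\ge0$, the integrand is within $cJ\eta$ of $e^{-\theta(1+y_j)}$. Summing over $j$ proves the claim. ∎

Combining Claim 1 with (10), (12), (13) and $1-e^{-\lambda g}\le\lambda g$, we obtain
$$E\Big[\int_0^\infty\big|e^{-\lambda g}X(g)-\widetilde X(g)\big|\,dg\Big]\le c\,\sigma^2\,E\big[J^4\,(J\eta+\mathbf 1_{\mathcal G^c})\big].\tag{14}$$

Each difference $t_n^0-t_m^0$ with $m<n$ and $(m,n)\ne(0,1)$ has a unimodal density bounded by $\lambda$. Thus, it is within $x$ of an integer with probability at most $cx$. For every $M\ge1$ and $\eta<1/(20M)$, a union bound over indices in $[-M,M]$ gives
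$$E[J^4\mathbf 1_{\mathcal G^c}]\le E[J^4\mathbf 1_{\{J>M\}}]+cM^7\eta .$$
Letting $\eta\downarrow0$ and then $M\to\infty$ shows that (14) is $o(\sigma^2)$.

### B.4. The leading term

The variables $Y_j$ are i.i.d., symmetric and independent of $\boldsymbol\tau$. By symmetry, for every measurable $\psi\ge0$,
$$\int_0^\infty E\big[\psi(|g+Y_0|)\big]\,dg=\frac12\int_{-\infty}^\infty E\big[\psi(|g+Y_0|)\big]\,dg=\int_0^\infty\psi(g)\,dg .$$
Thus, the recursion for $g_j$ preserves Lebesgue measure on $[0,\infty)$. Consequently, for each $j$,
$$\int_0^\infty E\big[(g_j+Y_j)^-\big]\,dg=\int_0^\infty E\big[(g+Y_0)^-\big]\,dg=\frac{E[Y_0^2]}{4}=\frac{\sigma^2}{2}.$$

The event $\mathcal A$ depends on $(\tau_n)_{n<0}$ and has probability $P[\bar u_D\ge2]$. The variables $\Lambda$ and $y_j$ depend on $(\tau_n)_{n\ge1}$, so they are independent of $\mathcal A$.

By (F3), the waiting times of every $k$-th job in the $D$-system form a Markov chain. Its stationary law is that of $\bar v_1$, which has mass $P[\bar u_D\ge1]$ at zero. The sequence $(y_j)_{j<\Lambda}$ is distributed as one excursion of this chain from zero. Hence, the regenerative formula gives
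$$E\Big[\sum_{j<\Lambda}e^{-\theta y_j}\Big]=\frac{\phi_D(z)}{P[\bar u_D\ge1]}.$$
Therefore,
$$E\Big[\int_0^\infty\widetilde X(g)\,dg\Big]=\frac{\sigma^2}{2}\cdot\frac{P[\bar u_D\ge2]}{P[\bar u_D\ge1]}\,e^{-\theta}\phi_D(z).$$
Together with (11) and (14), this proves Lemma 4. ∎

## Appendix C. Proof of Lemma 3

**(a)** Here $z_1=-y$, where $y=e^{-(1+y)/2}$. Evaluating both sides at $0.477$ and $0.478$ shows that $y$ lies between these numbers. By (4) and Lemma 2,
$$w_D=\frac1{1+y}-\frac12<0.178,\qquad\gamma=\frac12(1-y)\Big(1-\frac y{2+y}\Big)=\frac{1-y}{2+y}>0.210 .$$

For the other two parts we use Stirling's bound
$$\frac{m^me^{-m}}{m!}\ge\frac{e^{-1/24}}{\sqrt{2\pi m}}\qquad\text{for }m\ge2.\tag{15}$$

**(b)** For $j\ge1$, the equation $z_j=\omega^je^{\rho(z_j-1)}$ keeps $z_j$ away from $1$ as $\rho\uparrow1$. Then (4) gives $(k-\lambda)w_D\to1/2$, and Lemma 2 gives $(k-\lambda)A\to1$.

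Each $a_l$ is a Poisson probability with mean $\lambda l$, so it is at most a constant times $l^{-1/2}$, uniformly in $\rho\ge1/2$. By dominated convergence and (15),
$$\lim_{\rho\uparrow1}\frac{\gamma}{w_D}=k\lim_{\rho\uparrow1}p=k\sum_{l\ge1}\frac1l\cdot\frac{(lk)^{lk}e^{-lk}}{(lk)!}\ge\frac{e^{-1/24}}{\sqrt{2\pi}}\,\sqrt k\sum_{l\ge1}l^{-3/2}\ge0.99\sqrt k .$$

**(c)** Let $N_l$ be Poisson with mean $\lambda l$. By (F3), the stationary waiting time is distributed as the maximum of the random walk $(l-t_{lk})_{l\ge0}$. Spitzer's identity states that the expected maximum of a random walk $(Z_l)$ with $Z_0=0$ is $\sum_{l\ge1}E[Z_l^+]/l$. Hence,
$$w_D=\sum_{l\ge1}\frac{E[(l-t_{lk})^+]}{l}=\sum_{l\ge1}\frac{E[(N_l-lk)^+]}{\lambda l}.$$
Since $\lambda<k$, we have
$$E[(N_l-lk)^+]=\lambda l\,P[N_l\ge lk]-lk\,P[N_l>lk]\le lk\,P[N_l=lk]=\lambda l\,a_l .$$
Thus $w_D\le A$. Using $p\ge a_1$ and (15), we conclude that
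$$\frac{\gamma}{w_D}\ge\frac{\lambda a_1}{2}=\frac k2\,(\rho e^{1-\rho})^k\,\frac{k^ke^{-k}}{k!}\ge0.19\sqrt k\,(\rho e^{1-\rho})^k .\qquad∎$$
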